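\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{indentfirst}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\begin{document}
\title{Gravitational decoupling for rotating hairy AdS black holes in any dimension: all Kerr--Schild hair with the strong or dominant energy condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all stationary Kerr--Schild deformations of the Kerr--AdS black hole, along its principal null congruence, whose source obeys the strong or the dominant energy condition outside the horizon. The dimension $D\ge4$ and the rotation parameters are arbitrary, and no axial symmetry is assumed. The null energy condition alone forces the mass function to be independent of the angles. Each energy condition then reduces to inequalities along a single axis, which we integrate in general. This gives infinite-dimensional families of rotating hairy black holes that satisfy both conditions at once. We also determine exactly which masses and temperatures occur for given horizon radius and rotation parameters. The dominant energy condition yields a sharp Penrose-like inequality, saturated by Kerr--Newman--AdS in four dimensions and by an explicit analogue of it in every higher dimension.
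\end{abstract}

\section{Introduction}\label{int}

The uniqueness theorems of general relativity describe a stationary electrovacuum black hole by a few conserved charges \cite{Chrusciel}. Other kinds of matter can support hair. Since every metric solves the Einstein equations for some source, a hairy solution is informative only when its source is restricted. The usual restrictions are the null, strong and dominant energy conditions (NEC, SEC and DEC).

Gravitational decoupling \cite{Ovalle17,Ovalle19} is well suited to this problem. One deforms a known seed metric, and the deformation obeys a separate set of quasi-Einstein equations with an additional source $\theta_{\mu\nu}$. Ovalle \textit{et al.}~\cite{Ovalle20} deformed the Schwarzschild metric, keeping the Kerr--Schild condition $g_{tt}g_{rr}=-1$, and found one hairy family with the SEC and one with the DEC. Zhang, Zhang and Zou \cite{ZZZ} carried the construction over to the Schwarzschild--AdS seed. Both papers treat static four-dimensional metrics, and both proceed by equating one combination of density and pressure to a chosen positive function. Further examples followed, among them rotating asymptotically flat solutions \cite{Contreras,Mahapatra} and a static AdS solution with the weak energy condition \cite{Farhoudi}.

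More is known for four-dimensional rotating metrics with a radial mass function $m(r)$. Their source was found by G\"urses and G\"ursey \cite{GG}, and versions with a cosmological constant appear in Refs.~\cite{Neves,Torres}. Kim \textit{et al.}~\cite{Kim} studied power-law profiles. For $\Lambda=0$, Maeda and Harada \cite{Maeda,MaedaHarada} wrote the energy conditions as pointwise inequalities for $m(r)$, and Neshat and Liberati \cite{Neshat} gave necessary and sufficient forms of the null and timelike convergence conditions. A five-dimensional rotating metric was examined in Ref.~\cite{five}. Mass functions that also depend on the polar angle have been proposed as models of non-circular black holes \cite{Eichhorn,Babichev}.

Energy conditions also constrain thermodynamics. For static, spherical, asymptotically flat black holes, Visser \cite{Visser} showed that matter with the weak energy condition lowers the temperature $T_H$ at fixed entropy $S$. Khodabakhshi, L\"u and Yang \cite{KLY} proved $M+2T_HS\ge\sqrt{S/\pi}$ in the same setting from the null and trace energy conditions. Lu, L\"u and Yang \cite{LLY} recently related this inequality to the DEC for static metrics with $g_{tt}g_{rr}=-1$, and discussed static AdS extensions.

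Here we solve the problem of Ref.~\cite{ZZZ} in general, with the Kerr--AdS metric in any dimension and with any rotation parameters as the seed. The Kerr--Schild profile is allowed to be an arbitrary time-independent function. To our knowledge, three results are new. First, the NEC forbids any angular dependence of the mass function. This is new already in four dimensions. Second, we obtain the general solution of the SEC and of the DEC for all dimensions and spins, Eqs.~\eqref{secgen} and \eqref{decgen}. For $D=4$ and radial $m$, the underlying local inequalities are the known ones cited above. Third, we find the exact range of mass and temperature of these black holes, Eqs.~\eqref{secrange} and \eqref{decrange}. Within the Kerr--Schild class this extends the inequality of Ref.~\cite{KLY} to rotating AdS black holes in all dimensions. The classification also shows that the two final solutions of Ref.~\cite{ZZZ} violate their energy conditions near the true horizon, and how to repair them.

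In Sec.~\ref{es} we derive the quasi-Einstein equations for the rotating seed. In Sec.~\ref{bh} we remove the angular dependence and then solve the SEC and the DEC in turn. Sec.~\ref{con} contains our conclusions.

\section{Gravitational decoupling approach}\label{es}

In $D\ge4$ dimensions the field equations are
\begin{equation}
R_{\mu\nu}-\tfrac12Rg_{\mu\nu}+\Lambda g_{\mu\nu}=\kappa^2\,(T_{\mu\nu}+\theta_{\mu\nu}),\qquad
\Lambda=-\frac{(D-1)(D-2)}{2L^2}.
\end{equation}
The seed source is $T_{\mu\nu}=0$. As in Ref.~\cite{ZZZ}, the energy conditions refer to $\theta_{\mu\nu}$ and do not include $\Lambda$.

Write $D=2N+1+\epsilon$ with $\epsilon=0$ or $1$. The rotation parameters are ordered as $0\le a_1\le\dots\le a_N<L$, and $\Xi_i=1-a_i^2/L^2$. The sphere $S^{D-2}$ has coordinates $(\mu_i,\phi_i)$ with $\sum_{i=1}^{N+\epsilon}\mu_i^2=1$. For even $D$ we set $a_{N+1}=0$ and $d\phi_{N+1}=0$. Define
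\begin{equation}
\begin{aligned}
W&=\sum_{i=1}^{N+\epsilon}\frac{\mu_i^2}{\Xi_i},&
F&=\frac{r^2}{1+r^2/L^2}\sum_{i=1}^{N+\epsilon}\frac{\mu_i^2}{r^2+a_i^2},\\
V&=r^{\epsilon-2}\Big(1+\frac{r^2}{L^2}\Big)\prod_{i=1}^N(r^2+a_i^2),\qquad& U&=FV .
\end{aligned}
\end{equation}
In the spheroidal coordinates of Gibbons \textit{et al.}~\cite{GLPP}, with $r>0$, the AdS metric is
\begin{equation}
d\bar s^2=F\,dr^2-(r^2+L^2)\Big(\frac{W\,dt^2}{L^2}+\frac{dW^2}{4W}\Big)
+\sum_{i=1}^{N+\epsilon}\frac{r^2+a_i^2}{\Xi_i}\,(d\mu_i^2+\mu_i^2d\phi_i^2).\label{ads}
\end{equation}
It has the null geodesic vector field $k=\partial_r-\xi$, with $k_\mu dx^\mu=F\,dr+\omega$, where
\begin{equation}
\xi=\frac{\partial_t}{1+r^2/L^2}+\sum_{i=1}^N\frac{a_i\,\partial_{\phi_i}}{r^2+a_i^2},\qquad
\omega=-\bar g(\xi,\cdot)=W\,dt-\sum_{i=1}^N\frac{a_i\mu_i^2}{\Xi_i}\,d\phi_i .
\end{equation}
The parametrization is affine, because $\bar g(k,\partial_t)=W$ is nonzero and constant along $k$. The vector $-k$ is future directed. We study the metrics
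\begin{equation}
g_{\mu\nu}=\bar g_{\mu\nu}+h_{\mu\nu},\qquad h_{\mu\nu}=m\,K_{\mu\nu},\qquad K_{\mu\nu}=\frac2U\,k_\mu k_\nu .\label{metric}
\end{equation}
For constant $m=M_s$ this is the Kerr--AdS seed, which solves the vacuum equations in every dimension \cite{GLPP,HHOY}. We deform it by
\begin{equation}
M_s\ \to\ m=M_s+\alpha f(r,\mu_i,\phi_i),
\end{equation}
where $f$ is any $C^2$ function. For $a_i=0$ and $m=m(r)$, a redefinition of $t$ gives the static metric with $-g_{tt}=1/g_{rr}=1+r^2/L^2-2m/r^{D-3}$. For $D=4$ this is the ansatz of Ref.~\cite{ZZZ}.

For a geodesic null vector $k$, the mixed Ricci tensor of \eqref{metric} is exactly linear in $h$ \cite{GG,Dereli,GLPP}. Put $\mathcal E^\mu{}_\nu=R^\mu{}_\nu+(D-1)\delta^\mu_\nu/L^2$, and move indices on $\mathcal E$, $h$ and $K$ with $\bar g$. The quasi-Einstein equations are then
\begin{align}
\kappa^2\theta^\mu{}_\nu&=\mathcal E^\mu{}_\nu-\tfrac12\,\mathcal E^\sigma{}_\sigma\,\delta^\mu_\nu,\label{quasi}\\
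\mathcal E_{\mu\nu}&=\frac{D-1}{L^2}h_{\mu\nu}
+\tfrac12\bar\nabla_\sigma\big(\bar\nabla_\mu h_\nu{}^\sigma+\bar\nabla_\nu h_\mu{}^\sigma-\bar\nabla^\sigma h_{\mu\nu}\big).\label{linear}
\end{align}
Since $\mathcal E$ vanishes for constant $m$, only terms with derivatives of $m$ survive:
\begin{equation}
\begin{aligned}
\mathcal E_{\mu\nu}={}&K_{(\mu}{}^\sigma\bar\nabla_{\nu)}\bar\nabla_\sigma m-\tfrac12K_{\mu\nu}\bar\Box m
+\partial_{(\mu}m\,\bar\nabla^\sigma K_{\nu)\sigma}\\
&+\partial_\sigma m\,\big(\bar\nabla_{(\mu}K_{\nu)}{}^\sigma-\bar\nabla^\sigma K_{\mu\nu}\big).
\end{aligned}\label{E}
\end{equation}
The seed mass has dropped out, so the deformation is decoupled from the seed.

To evaluate \eqref{E} we need a frame. The vector $\bar n=(\partial_r+\xi)/2F$ is null for $\bar g$, and $\bar g(k,\bar n)=1$. The orthogonal complement of $k$ and $\bar n$ is the spacelike screen $\mathcal S=\ker dr\cap\ker\omega$, which does not depend on $r$. By \eqref{ads}, the metric on $\mathcal S$ has the form $r^2A+B$ with $r$-independent quadratic forms $A$ and $B$. It is positive definite for all $r>0$. At fixed angles we can therefore diagonalize $A$ and $B$ together, with diagonal entries $A_j,B_j\ge0$, $j=1,\dots,D-2$. Let $e_j$ be the corresponding unit vectors.

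The vector $\xi$ is a combination of Killing vectors with coefficients that depend only on $r$. Hence $\mathcal L_\xi\bar g$ vanishes on $\mathcal S$, and
\begin{equation}
e_i^\mu e_j^\nu\,\bar\nabla_{(\mu}k_{\nu)}=\tfrac12(\partial_r\bar g)(e_i,e_j)=s_j\,\delta_{ij},\qquad s_j=\frac{A_jr}{A_jr^2+B_j}.\label{shear}
\end{equation}
The $s_j$ can be read off from the volume element. In the usual static coordinates $(t,x)$, $x\in\mathbb R^{D-1}$, the AdS volume element is $dt\,d^{D-1}x$. The spheroidal coordinates are given by $x_{2i-1}+{\rm i}x_{2i}=[(r^2+a_i^2)/\Xi_i]^{1/2}\mu_ie^{{\rm i}\phi_i}$, together with $x_{D-1}=r\mu_{N+1}$ for even $D$. The volume element thus equals $rU\,dt\,dr\,d\Omega/\prod_i\Xi_i$, and
\begin{equation}
\Theta\equiv\sum_js_j=\bar\nabla_\mu k^\mu=\partial_r\ln(rU),\qquad
rU=r^{1-\epsilon}\sum_{i=1}^{N+\epsilon}\mu_i^2\prod_{l\ne i}^{N+\epsilon}(r^2+a_l^2).\label{Theta}
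\end{equation}
Integrating in $r$ shows that $\prod_j(A_jr^2+B_j)$ is proportional to $(rU)^2$, a monic polynomial of degree $D-2$ in $r^2$. So every $A_j$ is positive, and
\begin{equation}
s_j=\frac{r}{r^2+y_j^2},\qquad \prod_{j=1}^{D-2}(r^2+y_j^2)=(rU)^2,\qquad 0\le y_1\le\dots\le y_{D-2},\label{sj}
\end{equation}
where the $y_j$ depend only on the angles. For even $D$ they come in equal pairs. For odd $D$ we have $y_1=0$, and the others come in equal pairs. This is the known optical structure of Kerr--Schild congruences \cite{OPP,Malek}.

If the $a_i$ are distinct and all $\mu_i\neq0$, the sum in \eqref{Theta} alternates in sign at the ordered points $r^2=-a_i^2$. Its roots therefore interlace these points, and by continuity they interlace weakly in all cases. It follows that
\begin{equation}
y_j\le b_j,\qquad (b_1,\dots,b_{D-2})=
\begin{cases}(a_1,a_1,a_2,a_2,\dots,a_N,a_N),&D\ \text{even},\\ (0,a_2,a_2,\dots,a_N,a_N),&D\ \text{odd}.\end{cases}\label{bj}
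\end{equation}
All these bounds are attained simultaneously where $\mu_{N+1}^2=1$ for even $D$, and where $\mu_1=1$ for odd $D$. We call this set the \emph{axis}.

We now project \eqref{E}. Let a dot denote $k^\mu\partial_\mu$, and put $u=2/U$. Then $\bar\nabla^\sigma K_{\mu\sigma}=(\dot u+\Theta u)k_\mu$ and $k^\sigma\bar\nabla_\sigma K_{\mu\nu}=\dot u\,k_\mu k_\nu$, while $k^\nu\bar\nabla_\sigma K_{\mu\nu}=0$. Eq.~\eqref{Theta} gives $\dot u/u=1/r-\Theta$. Using also $\bar g^{\mu\nu}=2k^{(\mu}\bar n^{\nu)}+\gamma^{\mu\nu}$, with $\gamma^{\mu\nu}=\sum_je_j^\mu e_j^\nu$, we find
\begin{align}
\mathcal E_{\mu\nu}k^\nu&=\eta\,k_\mu,\qquad \eta=\frac1U\Big[\ddot m+\Big(\frac2r-\Theta\Big)\dot m\Big],\label{Ek}\\
\mathcal E_{\mu\nu}e_i^\mu e_j^\nu&=\frac{2\dot m}{U}\,s_j\,\delta_{ij},\label{Eij}\\
\mathcal E_{\mu\nu}\bar n^\mu\bar n^\nu&=-\frac1U\,\mathcal Dm,\qquad
\mathcal D=\gamma^{\mu\nu}\partial_\mu\partial_\nu+Y^\mu\partial_\mu .\label{Enn}
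\end{align}
In any smooth chart of the sphere, the coefficients $Y^\mu$ are smooth and independent of $t$ and of $m$. We will not need their explicit form.

For a radial function $m(r)$, the remaining components follow from a symmetry. The reflection $\iota:(t,\phi_i)\mapsto(-t,-\phi_i)$ is an isometry of $\bar g$. It reverses $\omega$ and maps $k$ to $2F\bar n$. Moreover,
\begin{equation}
h-\iota^*h=\frac{4m}{V}\,(dr\otimes\omega+\omega\otimes dr)=\mathcal L_\zeta\bar g,
\end{equation}
where $\zeta=\zeta^t(r)\partial_t+\sum_i\zeta^i(r)\partial_{\phi_i}$ solves $d\zeta^\mu/dr=-4m\,\xi^\mu/V$. On traceless tensors, the right side of \eqref{linear} is the linearization of $R_{\mu\nu}+(D-1)g_{\mu\nu}/L^2$ about AdS, so it annihilates $\mathcal L_\zeta\bar g$. Hence $\iota^*\mathcal E=\mathcal E$, and \eqref{Ek} implies $\mathcal E_{\mu\nu}\bar n^\nu=\eta\,\bar n_\mu$. In particular,
\begin{equation}
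\mathcal Dm=0\quad\text{for every function }m=m(r).\label{Dr}
\end{equation}

For radial $m$, the tensor $\mathcal E^\mu{}_\nu$ is thus diagonal in the frame $(k,\bar n,e_j)$. For the full metric $g$, the $e_j$ are still orthonormal, and the plane of $k$ and $\bar n$ is timelike and orthogonal to them. Define
\begin{equation}
q(r)=r^2m'(r).
\end{equation}
Then $\mathcal E^\sigma{}_\sigma=2q'/(r^2U)$, and \eqref{quasi} gives the effective density, radial pressure and tangential pressures
\begin{equation}
\tilde\rho=-\tilde p_r=\frac{\Theta\,q}{\kappa^2r^2U},\qquad
\tilde p_j=\frac{2s_j\,q-q'}{\kappa^2r^2U}.\label{fluid}
\end{equation}
For $D=4$ we have $rU=r^2+a^2\cos^2\vartheta$ and $s_1=s_2=1/U$, and \eqref{fluid} is the G\"urses--G\"ursey source \cite{GG}.

\section{Hairy black hole solutions}\label{bh}

By a hairy black hole we mean a metric \eqref{metric} with the following properties. Its event horizon is a smooth, $t$-independent null hypersurface in $r>0$ with compact cross sections. On and outside the horizon, $m$ is $C^2$, independent of $t$ and not constant. Finally, $m$ tends to a finite constant $M$ as $r\to\infty$. Energy conditions are imposed on and outside the horizon. The SEC and the DEC both imply the NEC, so we begin with the NEC.

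For any $m$, the vector $n=\bar n-(m/U)k$ is null for $g$, and $g_{\mu\nu}n^\nu=\bar n_\mu+(m/U)k_\mu$. When we contract \eqref{quasi} with these two expressions, the terms containing $k$ cancel by \eqref{Ek}. This leaves
\begin{equation}
\kappa^2\theta_{\mu\nu}n^\mu n^\nu=-\frac1U\,\mathcal Dm .\label{necnn}
\end{equation}
Now $\gamma^{r\nu}=0$, and \eqref{Dr} with $m=r$ gives $Y^r=0$. So $\mathcal D$ contains no radial derivatives. On $t$-independent functions it acts separately on each sphere of constant $t$ and $r$.

On each sphere $\mathcal D$ is elliptic. Indeed, $\gamma^{\mu\nu}p_\mu p_\nu\ge0$ vanishes only if $p$ is a combination of $dr$ and $\omega$. Since $\omega_t=W>0$, no nonzero covector with purely angular components is of this form. The NEC requires $\mathcal Dm\le0$, and $m$ attains a minimum on the compact, connected sphere. By Hopf's strong maximum principle \cite{GT}, a supersolution of an elliptic operator without zeroth-order term that attains an interior minimum is constant. We conclude:

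\medskip\noindent
\emph{If a $t$-independent metric \eqref{metric} obeys the NEC on a sphere of constant $r$, then $m$ is constant on that sphere.}
\medskip

In particular, the non-circular Kerr--Schild models with mass function $m(r,\vartheta)$ \cite{Eichhorn,Babichev} violate the NEC somewhere on every sphere on which $m$ varies. These models have $\Lambda=0$, for which the argument is unchanged.

We can now locate the horizon. Put $\Delta=V-2m$, so that $g^{rr}=\Delta/U$, and let $r_h$ be the largest value of $r$ on the horizon. Every sphere with $r\ge r_h$ lies on or outside the horizon, so $m=m(r)$ there. At a horizon point with $r=r_h$ the null normal is $dr$, so $\Delta(r_h)=0$. The whole hypersurface $r=r_h$ is then null. It separates the spacetime, and causal curves can cross it only inwards, as $-k$ does. It is therefore the event horizon. A larger zero of $\Delta$ would be another such one-way surface, so
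\begin{equation}
\Delta(r_h)=0,\qquad \Delta>0\quad\text{for }r>r_h.\label{hor}
\end{equation}
Conversely, if \eqref{hor} holds, the future null vector $n$ has $n^r=\Delta/2U>0$ for $r>r_h$, and $r=r_h$ is the event horizon.

On the horizon, $g$ coincides with the seed metric of mass parameter
\begin{equation}
M_0=\tfrac12V(r_h).
\end{equation}
It thus has the same area, $\Omega_{D-2}\,r_h^{\epsilon-1}\prod_{i=1}^N(r_h^2+a_i^2)/\Xi_i$, where $\Omega_{D-2}$ is the area of the unit sphere \cite{GLPP}. It also has the same Killing generator $\chi=(1+r_h^2/L^2)\,\xi_h$, where $\xi_h$ is $\xi$ with its coefficients evaluated at $r_h$. From $g(\xi,\cdot)=(2mF\,dr-\Delta\,\omega)/V$ and $\omega(\xi)=F$ we get $g(\xi_h,\xi_h)=-F\Delta/V+O((r-r_h)^2)$, and $g(\xi_h,\cdot)=F\,dr$ on the horizon. The definition $d\,g(\chi,\chi)=-4\pi T_H\,g(\chi,\cdot)$ of the temperature then gives
\begin{equation}
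T_H=\frac{1+r_h^2/L^2}{8\pi M_0}\,\Delta'(r_h)=T_0-\frac{1+r_h^2/L^2}{4\pi M_0}\,m'(r_h),\qquad
T_0\equiv\frac{1+r_h^2/L^2}{8\pi M_0}\,V'(r_h).\label{temp}
\end{equation}
Both $M_0$ and $T_0$ depend only on $D$, $L$, $r_h$ and the $a_i$.

The remaining energy conditions involve three explicit functions of $r$:
\begin{equation}
P=\prod_{j=1}^{D-2}\sqrt{r^2+b_j^2},\qquad
P_+=(r^2+a_N^2)\,P,\qquad
P_-=\frac{r^2+b_1^2}{P}=\frac{r^{1-\epsilon}}{\prod_{i=2}^N(r^2+a_i^2)} .\label{P}
\end{equation}
For $D=4$ they are $P_-=1$, $P=r^2+a^2$ and $P_+=(r^2+a^2)^2$. At fixed $r$, the minima over all angles and all $j$ are
\begin{equation}
\min\Theta=\frac{P'}{P},\qquad \min(\Theta+2s_j)=\frac{P_+'}{P_+},\qquad \min(\Theta-2s_j)=-\frac{P_-'}{P_-},\label{min}
\end{equation}
and each is attained on the axis. The first two follow at once from \eqref{sj} and \eqref{bj}. For the third, the largest $s_j$ is $s_1$. We have $\Theta-2s_1=\sum_{j\ge3}s_j$ for even $D$, and $\Theta-2s_1=\sum_{j\ge2}s_j-1/r$ for odd $D$. Both expressions are smallest when $y_j=b_j$.

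For the diagonal source \eqref{fluid}, the NEC is $\tilde\rho+\tilde p_j\ge0$, that is, $q'\le(\Theta+2s_j)q$. On the axis it implies $(q/P_+)'\le0$. If $q$ were negative at some radius, then beyond it $m'$ would lie below a negative multiple of $P_+/r^2\sim r^{D-2}$, and $M$ could not be finite. So $q\ge0$, and by \eqref{min}
\begin{equation}
\text{NEC}\iff (q/P_+)'\le0\quad\Longrightarrow\quad q\ge0 .\label{nec}
\end{equation}
The weak energy condition is therefore automatic. Also, $q(r_h)=0$ would force $q\equiv0$. Every hairy solution with the NEC thus has $m'(r_h)>0$.

An isotropic source needs $\tilde p_j=\tilde p_r$. On the axis this gives $q\propto P_+$, and a finite $M$ then requires $q\equiv0$. So the anisotropy found in the examples of Ref.~\cite{ZZZ} is shared by all hairy solutions.

\subsection{Strong energy condition}

For a diagonal source in $D$ dimensions, the SEC consists of the NEC and the inequality $(D-3)\tilde\rho+\tilde p_r+\sum_j\tilde p_j\ge0$ \cite{MaedaMartinez}. From \eqref{fluid},
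\begin{equation}
(D-3)\tilde\rho+\tilde p_r+\sum_j\tilde p_j=\frac{D-2}{\kappa^2r^2U}\,(\Theta q-q').
\end{equation}
On the axis the SEC therefore requires
\begin{equation}
G(r)\equiv-(q/P)'\ge0 .\label{sec}
\end{equation}
Conversely, suppose that \eqref{sec} holds. The integral of $P/r^2\sim r^{D-4}$ diverges, so a finite $M$ forces the monotone function $q/P$ to tend to zero. Hence $q\ge0$, and \eqref{min} gives $q'\le\Theta q\le(\Theta+2s_j)q$ at all angles. So \eqref{sec} is equivalent to the SEC. Two integrations give
\begin{equation}
m(r)=M-\int_r^\infty G(z)\left[\int_r^z\frac{P(x)}{x^2}\,dx\right]dz,\qquad
G\ge0,\qquad \int^\infty z^{D-3}G(z)\,dz<\infty .\label{secgen}
\end{equation}

It remains to impose \eqref{hor}. We have $r^2\Delta'/P=r^2V'/P-2q/P$, where
\begin{equation}
\frac{r^2V'}{P}=
\begin{cases}
\displaystyle 2\Big(1+\frac{r^2}{L^2}\Big)\sum_{i=1}^N\frac{r^2}{r^2+a_i^2}+\frac{r^2}{L^2}-1,&D\ \text{even},\\[4mm]
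\displaystyle 2\Big(1+\frac{r^2}{L^2}\Big)\sum_{i=1}^N\frac{r^2+a_1^2}{r^2+a_i^2}-\frac{2a_1^2}{r^2}-2,&D\ \text{odd}.
\end{cases}\label{mono}
\end{equation}
Both expressions are strictly increasing, the second because $a_1\le a_i$. Under the SEC, $r^2\Delta'/P$ is thus strictly increasing. If $\Delta'(r_h)\ge0$, then $\Delta'>0$ for all $r>r_h$, and no further horizon can appear. We have shown:

\medskip\noindent
\emph{The hairy black holes with the SEC are exactly the metrics \eqref{metric} with mass function \eqref{secgen}, where $G$ is continuous and not identically zero on $[r_h,\infty)$, $\Delta(r_h)=0$ and $\Delta'(r_h)\ge0$.}
\medskip

Since $m'\ge0$ and $m'(r_h)>0$, Eq.~\eqref{temp} shows that these solutions obey
\begin{equation}
0\le T_H<T_0,\qquad M>M_0 .\label{secrange}
\end{equation}
To see that there is no other restriction, take
\begin{equation}
q=q(r_h)\,\frac{P(r)}{P(r_h)}\Big(\frac{r_h}{r}\Big)^\beta,\qquad\beta>D-3,\label{secfam}
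\end{equation}
with $m(r_h)=M_0$ and with $q(r_h)>0$ fixed by $T_H$ through \eqref{temp}. This profile satisfies \eqref{sec} for all $r>0$. The mass excess $M-M_0=\int_{r_h}^\infty q\,dr/r^2$ decreases continuously from $\infty$ to $0$ as $\beta$ runs from $D-3$ to $\infty$. Hence \emph{\eqref{secrange} is the exact range of $(M,T_H)$ under the SEC.}

The SEC solution of Ref.~\cite{ZZZ} has $D=4$ and $a=0$. Let $r_0$ be the zero of $f_0=1-2M_s/r+r^2/L^2$, and put
\begin{equation}
\psi=e^{-r/M_s}\Big[r+\frac{r^3+6M_sr^2+18M_s^2r+24M_s^3}{L^2}\Big],\qquad
\psi''=\frac{r\,e^{-r/M_s}}{M_s^2}\,f_0 .\label{psi}
\end{equation}
With the integration constants chosen there, the metric function is $f_0+\alpha\psi/3r$, with $\alpha>0$. (One sign is misprinted in the last form of that metric; the form given here reproduces its stated pressures.) Thus $G=\alpha\psi''/6$, and the SEC holds exactly for $r\ge r_0$. But the metric function is positive for $r\ge r_0$. Any horizon therefore lies at $r_h<r_0$, and the SEC fails for $r_h\le r<r_0$. Adding a large enough constant to $m$, as is done for $\Lambda=0$ in Ref.~\cite{Ovalle20}, moves the horizon beyond $r_0$ and gives a member of \eqref{secgen}.

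\subsection{Dominant energy condition}

The DEC requires $\tilde\rho\ge|\tilde p_r|$ and $\tilde\rho\ge|\tilde p_j|$. By \eqref{fluid}, this means $q\ge0$ and
\begin{equation}
-(\Theta-2s_j)\,q\le q'\le(\Theta+2s_j)\,q
\end{equation}
for all angles and all $j$. By \eqref{min}, the DEC is therefore equivalent to
\begin{equation}
(q/P_-)'\ge0,\qquad (q/P_+)'\le0 .\label{dec}
\end{equation}
Since $q(r_h)>0$, the first inequality gives
\begin{equation}
q(r)\ge q(r_h)\,\frac{P_-(r)}{P_-(r_h)}>0 .\label{lower}
\end{equation}
We may thus take logarithms. The ratio $P_+/P_-$ has positive derivative, and \eqref{dec} says that $w=d\ln(q/P_-)/d\ln(P_+/P_-)$ lies between $0$ and $1$. Integrating,
\begin{equation}
m(r)=M_0+C\int_{r_h}^r\frac{P_-(x)}{x^2}\,
\exp\left[\int_{r_h}^xw\;d\ln\frac{P_+}{P_-}\right]dx,\qquad C>0,\quad 0\le w(r)\le1 .\label{decgen}
\end{equation}
We have shown:

\medskip\noindent
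\emph{The hairy black holes with the DEC are exactly the metrics \eqref{metric} with mass function \eqref{decgen}, where $w$ is continuous, $m$ is bounded, and $2m<V$ for $r>r_h$.}
\medskip

By \eqref{fluid} and \eqref{lower}, the density never vanishes and cannot decay faster than the Coulomb rate $r^{-2(D-2)}$. For static four-dimensional metrics with a power-law expansion, this restriction was found in Ref.~\cite{Maeda}.

The two energy conditions can also be imposed together. The SEC implies the second inequality in \eqref{dec}, so both hold exactly when $q/P_-$ is nondecreasing and $q/P$ is nonincreasing. In terms of the increasing variable $X=P/P_-=\prod_{j\ge2}(r^2+b_j^2)$, the general solution is
\begin{equation}
q=P_-\,\Phi(X),\qquad 0\le X\,\frac{d\Phi}{dX}\le\Phi,\qquad\int^\infty\Phi(X)\,X^{-3/2}\,dX<\infty .\label{both}
\end{equation}
The last condition expresses the finiteness of $M$, since $P_-\sim r^{4-D}$ and $X\sim r^{2D-6}$. Any positive, nondecreasing, concave $C^1$ function $\Phi$ on $X>0$ with this integral finite satisfies both energy conditions at every $r>0$, for every dimension and all spins. For example, in $D=4$ the choice $\Phi=\frac12Q^2X/(X+\lambda^2)$ gives
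\begin{equation}
m=M-\frac{Q^2}{2c^2}\Big(\frac{a^2}{r}+\frac{\lambda^2}{c}\arctan\frac cr\Big),\qquad c=\sqrt{a^2+\lambda^2}.
\end{equation}

The boundary solution of \eqref{dec} with finite mass is $q=CP_-$, which has $w=0$ and constant $\Phi$:
\begin{equation}
m=M-C\int_r^\infty\frac{dx}{x^{1+\epsilon}\prod_{i=2}^N(x^2+a_i^2)} .\label{minimal}
\end{equation}
For $D=4$ this is $m=M-C/r$, the Kerr--Newman--AdS metric. For $a_i=0$ it is the Reissner--Nordstr\"om--AdS metric. For $D=5$ it reads
\begin{equation}
m=M-\frac{C}{2a_2^2}\ln\Big(1+\frac{a_2^2}{r^2}\Big).
\end{equation}
The dependence on the spins is necessary. The static charged profile $q\propto r^{4-D}$ gives $q/P_-\propto\prod_{i=2}^N(1+a_i^2/r^2)$. For $D\ge5$ it therefore violates the DEC at every radius as soon as one rotation parameter is nonzero.

Finally we determine the allowed masses and temperatures. Dividing \eqref{lower} by $r^2$ and integrating gives
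\begin{equation}
M-M_0\ge\ell\,m'(r_h),\qquad \ell\equiv\frac{r_h^2}{P_-(r_h)}\int_{r_h}^\infty\frac{P_-(r)}{r^2}\,dr ,
\end{equation}
with equality only for \eqref{minimal}. The length $\ell$ equals $r_h$ for $D=4$, and $r_h/(D-3)$ for $a_i=0$. Eliminating $m'(r_h)$ with \eqref{temp}, we obtain
\begin{equation}
0\le T_H<T_0,\qquad M\ge M_0\left[1+\frac{4\pi\ell\,(T_0-T_H)}{1+r_h^2/L^2}\right].\label{decrange}
\end{equation}

Conversely, let $(M,T_H)$ satisfy \eqref{decrange}. Set $m(r_h)=M_0$, fix $q(r_h)>0$ by \eqref{temp}, and take
\begin{equation}
q=q(r_h)\,\frac{P_-(r)}{P_-(r_h)}\Big(\frac{X(r)}{X(r_h)}\Big)^\tau,\qquad 0\le\tau<\tfrac12 .\label{decfam}
\end{equation}
For $a_i=0$ these are Kiselev's power laws \cite{Kiselev}. They are of the form \eqref{both}, so both energy conditions hold. The horizon condition \eqref{hor} follows from $T_H\ge0$ and \eqref{mono}. The mass excess is continuous and increasing in $\tau$. It equals $\ell\,m'(r_h)$ at $\tau=0$ and diverges as $\tau\to\frac12$, so some $\tau$ gives the prescribed $M$. Therefore:

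\medskip\noindent
\emph{For given $D$, $L$, $a_i$ and $r_h$, a hairy black hole with the DEC, mass parameter $M$ and temperature $T_H$ exists if and only if \eqref{decrange} holds. It can always be chosen to satisfy the SEC as well. The mass bound is saturated only by \eqref{minimal}.}
\medskip

In four dimensions, with $\kappa^2=8\pi$, the entropy is $S=\pi(r_h^2+a^2)/\Xi$. The Kerr--AdS metric approached at infinity has energy $E=M/\Xi^2$ and angular momentum $J=aE$ \cite{GPP}. The mass bound becomes
\begin{equation}
\Xi^2E+2\,\Xi\,T_HS\ \ge\ r_h\Big(1+\frac{a^2+2r_h^2}{L^2}\Big),\qquad
a=\frac JE,\quad r_h^2=\frac{\Xi S}{\pi}-a^2 .\label{four}
\end{equation}
Equality holds only for the Kerr--Newman--AdS metric. For $J=0$ and $L\to\infty$, \eqref{four} reduces to the inequality of Ref.~\cite{KLY}.

The DEC solution of Ref.~\cite{ZZZ} has the metric function $f_0+(Q^2-\alpha\psi)/r^2$, with $\psi$ as in \eqref{psi} and $\alpha>0$. Thus $2q=Q^2-\alpha\psi+\alpha r\psi'$ and $2q'=\alpha r\psi''$. The condition $q'\ge0$ requires $r_h\ge r_0$, and then the horizon equation gives $Q^2\le\alpha\psi(r_h)$. Since $\psi$ is strictly convex beyond $r_0$ and tends to zero, $\psi'(r_h)<0$. Hence $q(r_h)<0$, so the DEC cannot hold throughout the exterior for any $Q$. Again the defect is removed by freeing the additive constant in $m$. For large $Q$ one has $0\le rq'\le4q$ on $r\ge r_0$, and a large enough constant places the horizon beyond $r_0$.

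\section{Conclusion and discussion}\label{con}

We have classified the stationary Kerr--Schild hair \eqref{metric} of the Kerr--AdS black hole in all dimensions and for all rotation parameters. The NEC and the maximum principle make the mass function radial. With $q=r^2m'$, the SEC then says that $q/P$ does not increase. The DEC says that $q/P_-$ does not decrease and $q/P_+$ does not increase. The general solutions are \eqref{secgen} and \eqref{decgen}, and \eqref{both} gives those that obey both conditions. All of them are anisotropic. Their masses and temperatures fill exactly the regions \eqref{secrange} and \eqref{decrange}.

These statements concern the class \eqref{metric}, which is the rotating form of the condition $g_{tt}g_{rr}=-1$. They do not cover hair with $\tilde\rho+\tilde p_r\neq0$, such as a minimally coupled static scalar field, and we do not claim \eqref{decrange} for such matter. As in other work on gravitational decoupling, the source is an effective one. We have not derived it from a Lagrangian, and in particular we do not identify the source of \eqref{minimal} with a Maxwell field when $D\ge5$ and the black hole rotates.

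A matter model for \eqref{minimal} would be the natural next step, since it would make questions of dynamical stability and phase structure well posed. It would also be interesting to find which further condition on the matter extends \eqref{four} beyond the Kerr--Schild class. In the static, asymptotically flat case the trace energy condition suffices \cite{KLY}.

\begin{thebibliography}{99}\small
\bibitem{Chrusciel} P.~T.~Chru\'sciel, J.~Lopes Costa and M.~Heusler, Living Rev. Rel. \textbf{15} (2012) 7.
\bibitem{Ovalle17} J.~Ovalle, Phys. Rev. D \textbf{95} (2017) 104019.
\bibitem{Ovalle19} J.~Ovalle, Phys. Lett. B \textbf{788} (2019) 213.
\bibitem{Ovalle20} J.~Ovalle, R.~Casadio, E.~Contreras and A.~Sotomayor, ``Hairy black holes by gravitational decoupling,'' arXiv:2006.06735.
\bibitem{ZZZ} C.-M.~Zhang, M.~Zhang and D.-C.~Zou, ``Gravitational decoupling for hairy black holes in asymptotically AdS spacetimes,'' arXiv:2208.06830.
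\bibitem{Contreras} E.~Contreras, J.~Ovalle and R.~Casadio, Phys. Rev. D \textbf{103} (2021) 044020.
\bibitem{Mahapatra} S.~Mahapatra and I.~Banerjee, ``Rotating hairy black holes and thermodynamics from gravitational decoupling,'' arXiv:2208.05796.
\bibitem{Farhoudi} M.~R.~Khosravipoor and M.~Farhoudi, ``Thermodynamics of deformed AdS-Schwarzschild black hole,'' arXiv:2311.02456.
\bibitem{GG} M.~G\"urses and F.~G\"ursey, J. Math. Phys. \textbf{16} (1975) 2385.
\bibitem{Neves} J.~C.~S.~Neves and A.~Saa, ``Regular rotating black holes and the weak energy condition,'' arXiv:1402.2694.
\bibitem{Torres} R.~Torres, ``Nonsingular rotating black holes in the dark-energy dominated universe,'' arXiv:2601.17509.
\bibitem{Kim} H.-C.~Kim, B.-H.~Lee, W.~Lee and Y.~Lee, ``Rotating black holes with an anisotropic matter field,'' arXiv:1912.09709.
\bibitem{Maeda} H.~Maeda, ``Quest for realistic non-singular black-hole geometries: Regular-center type,'' arXiv:2107.04791.
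\bibitem{MaedaHarada} H.~Maeda and T.~Harada, ``Criteria for energy conditions,'' arXiv:2205.12993.
\bibitem{Neshat} H.~Neshat and S.~Liberati, ``Testing the Kerr hypothesis with orbital frequencies: lessons from spacelike singularities and black bounces,'' arXiv:2611.07024.
\bibitem{five} ``Five dimensional rotating and quintessence black hole and their hypershadows,'' arXiv:2504.11408.
\bibitem{Eichhorn} A.~Eichhorn and A.~Held, Eur. Phys. J. C \textbf{81} (2021) 933.
\bibitem{Babichev} E.~Babichev and J.~Mazza, ``Properties of general stationary axisymmetric spacetimes: circularity and beyond,'' arXiv:2505.08880.
\bibitem{Visser} M.~Visser, Phys. Rev. D \textbf{46} (1992) 2445.
\bibitem{KLY} H.~Khodabakhshi, H.~L\"u and R.-Q.~Yang, ``Tightening the Penrose inequality,'' arXiv:2207.08833.
\bibitem{LLY} K.-P.~Lu, H.~L\"u and R.-Q.~Yang, ``From specific heat bounds to Penrose-like inequalities: a unified thermodynamic perspective,'' arXiv:2610.35264.
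\bibitem{GLPP} G.~W.~Gibbons, H.~L\"u, D.~N.~Page and C.~N.~Pope, ``The general Kerr-de Sitter metrics in all dimensions,'' arXiv:hep-th/0404008.
\bibitem{HHOY} N.~Hamamoto, T.~Houri, T.~Oota and Y.~Yasui, ``Kerr-NUT-de Sitter curvature in all dimensions,'' arXiv:hep-th/0611285.
\bibitem{Dereli} T.~Dereli and M.~G\"urses, Phys. Lett. B \textbf{171} (1986) 209.
\bibitem{OPP} M.~Ortaggio, V.~Pravda and A.~Pravdov\'a, Class. Quant. Grav. \textbf{26} (2009) 025008.
\bibitem{Malek} T.~M\'alek and V.~Pravda, Class. Quant. Grav. \textbf{28} (2011) 125011.
\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \textit{Elliptic Partial Differential Equations of Second Order}, Springer (2001), Theorem 3.5.
\bibitem{MaedaMartinez} H.~Maeda and C.~Mart\'inez, PTEP \textbf{2020} (2020) 043E02.
\bibitem{Kiselev} V.~V.~Kiselev, Class. Quant. Grav. \textbf{20} (2003) 1187.
\bibitem{GPP} G.~W.~Gibbons, M.~J.~Perry and C.~N.~Pope, Class. Quant. Grav. \textbf{22} (2005) 1503.
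\end{thebibliography}

\end{document}
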